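# Sharp Lévy measure estimates for nonlinear Dirichlet-to-Neumann maps, and the threshold for Krylov–Safonov regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dirichlet-to-Neumann map of a fully nonlinear elliptic equation in $\Omega\subset\mathbb R^{n+1}$ is a min-max of integro-differential operators on $\partial\Omega$. We prove upper and lower bounds with optimal exponents for their Lévy measures, on $C^{1,\mathrm{Dini}}$ domains. We also prove doubling and a cancellation condition at all scales. We then answer the question of Guillen, Kitagawa and Schwab whether these operators satisfy a Krylov–Safonov estimate. On every smooth domain, the estimate holds if $\Lambda/\lambda\le 1+c/\sqrt n$ and fails if $\Lambda/\lambda\ge 1+C/\sqrt n$, where $c$ and $C$ are absolute constants.

## 1. Introduction

### Setting

Let $n\ge1$, and let $\Omega\subset\mathbb R^{n+1}$ be a bounded connected open set whose boundary $\Gamma$ is $C^{1,\mathrm{Dini}}$. Write $\nu$ for the inner normal, $d(z)=\operatorname{dist}(z,\Gamma)$, and $\Gamma_r(x)=\Gamma\cap B_r(x)$. Fix $\gamma\in(0,1)$, and let $X$ be the space of restrictions to $\Gamma$ of functions in $C^{1,\gamma}_{\rm loc}(\mathbb R^{n+1})$. The tangential gradient is denoted by $\nabla$.

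Let $\mathcal P^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. Let $U_\phi$ solve a uniformly elliptic equation $F(D^2U,z)=0$ in $\Omega$, with $U_\phi=\phi$ on $\Gamma$. We use only the ellipticity property on which [GKS, Lemma 3.3] rests: in the viscosity sense,
$$U_0=0,\qquad \mathcal P^-(D^2(U_\phi-U_\psi))\le0\le\mathcal P^+(D^2(U_\phi-U_\psi)).\tag{1}$$
The Dirichlet-to-Neumann map is $\mathcal I(\phi,x)=\partial_\nu U_\phi(x)$. For $F=\mathcal P^\pm$ we write $U^\pm_\phi$ and $M^\pm(\phi,x)$. Put
$$\mathcal K_x=\{L:X\to\mathbb R\text{ linear}\ :\ M^-(\phi,x)\le L\phi\le M^+(\phi,x)\text{ for all }\phi\in X\}.$$

### Previous results

Hsu [H] described $\mathcal I$ for the Laplacian. For linear equations with Hölder coefficients, Guillen, Kitagawa and Schwab [GKS] showed that the Lévy measure has a density comparable to $|x-y|^{-n-1}$. Ter Elst and Ouhabaz [EO] obtained kernel bounds for divergence form equations on $C^{1,\kappa}$ domains.

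In the nonlinear case, the best result known to me is [GKS, Theorem 1.5], which builds on the min-max formula of Guillen and Schwab [GS]. It assumes $\Gamma\in C^3$. It represents $\mathcal I$ as a min-max of Lévy operators with bounded lower order terms, whose measures satisfy, at small scales,
$$\mu(\Gamma_{2r}(x)\setminus B_r(x))\asymp r^{-1},\qquad \mu(\Gamma_r(y))\ge c\,r^\eta|x-y|^{-\eta-1}.$$
The exponent $\eta$ comes from a Harnack chain and is not identified. No corresponding upper bound is given. Section 7 of [GKS] asks how to describe the asymmetry of these measures, and whether the operators satisfy Krylov–Safonov estimates. The existing nonlocal theory, such as [CD, SS], requires lower bounds on densities and does not apply.

### New results

By Miller [M] and Armstrong, Sirakov and Smart [ASS, Theorem 1], there are unique $\alpha,\beta>0$ with the following property. In a half-space, $\mathcal P^+(D^2\Psi^+)=0$ and $\mathcal P^-(D^2\Psi^-)=0$ have positive solutions that vanish on the boundary away from the origin and are homogeneous of degrees $-\alpha$ and $-\beta$, respectively. They satisfy (see Section 2)
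$$0<\alpha\le n\lambda/\Lambda\le n\Lambda/\lambda\le\beta.\tag{2}$$
Unless stated otherwise, the positive constants $c,C,r_0$ depend only on $n,\lambda,\Lambda,\Omega$.

**Theorem 1.** *For $\phi\in X$ and $x\in\Gamma$,*
$$\mathcal I(\phi,x)=\min_{\psi\in X}\max_{L\in\mathcal K_x}\{\mathcal I(\psi,x)+L(\phi-\psi)\}.$$
*Every $L\in\mathcal K_x$ has the form*
$$L\phi=\int_{\Gamma\setminus\{x\}}\big(\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x)\big)\,\mu(dy),\tag{3}$$
*with no additional drift or zeroth order term. The measure $\mu\ge0$ has the following properties, where $y\in\Gamma$ and $\ell=|x-y|>0$.*

*(i) $\mu(\Gamma\setminus B_r(x))\le C/r$ for all $r>0$, and $\mu(\Gamma_{2r}(x)\setminus B_r(x))\ge c/r$ for $r\le r_0$.*

*(ii) For $0<r\le\ell/2$,*
$$c\,\frac{r^\beta}{\ell^{\beta+1}}\le\mu(\Gamma_r(y))\le C\,\frac{r^\alpha}{\ell^{\alpha+1}}.$$

*(iii) For $0<r\le R\le\ell/2$,*
$$c\Big(\frac rR\Big)^\beta\le\frac{\mu(\Gamma_r(y))}{\mu(\Gamma_R(y))}\le C\Big(\frac rR\Big)^\alpha.$$

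*(iv) $\big|\int_{\Gamma\setminus B_r(x)}(z-x)\,\mu(dz)\big|\le C$ for all $r>0$.*

The proof of (i)–(iv) uses only smooth test functions. By [GKS, Proposition 5.1], it therefore applies to the measures of [GKS] as well. Property (iv) is the order-one cancellation condition of Chang-Lara and Dávila [CD], which answers the question on asymmetry.

The exponents cannot be improved, on any domain, by any choice of representation.

**Theorem 2.** *Let $F=\mathcal P^+$. Suppose that $\mathcal I(\phi,x)=\inf_i\sup_j\{f^{ij}+\int\phi\,d\mu^{ij}\}$, with $\mu^{ij}\ge0$, for all smooth $\phi$ vanishing near $x$. Then for $r\le\ell/8$,*
$$\sup_{i,j}\mu^{ij}(\Gamma_r(y))\ge c\,\frac{r^\alpha}{\ell^{\alpha+1}},\qquad \inf_{i,j}\mu^{ij}(\Gamma_r(y))\le C\,\frac{r^\beta}{\ell^{\beta+1}}.$$

By (2), uniform upper and lower density bounds both fail as soon as $\Lambda>\lambda$. The Dini condition is also optimal. If $\Omega$ is locally $\{t>|z'|\omega(|z'|)\}$ with a non-Dini modulus $\omega$, the anti-Hopf lemma of [LZ] forces $\mu=0$ at the origin.

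**Theorem 3.** *Let $\Gamma$ be smooth and $\bar x\in\Gamma$.*

*(a) Suppose $\Lambda/\lambda\le1+\frac1{3\sqrt{n+1}}$. There is $\theta=\theta(n,\lambda,\Lambda,\Omega)>0$ with the following property. If $u\in X$, $R\le r_0$, $f_0\ge0$, and*
$$M^+u\ge-f_0,\qquad M^-u\le f_0\qquad\text{on }\Gamma_R(\bar x),$$
*then $\operatorname{osc}_{\Gamma_r(\bar x)}u\le C(r/R)^\theta\big(\|u\|_{L^\infty(\Gamma)}+Rf_0\big)$ for all $r>0$.*

*(b) There is an absolute constant $C_0$ with the following property. If $\Lambda/\lambda\ge1+C_0/\sqrt n$, there is $R>0$ such that, for every $\varepsilon>0$, some $u\in C^\infty(\Gamma)$ and some linear operator $\mathcal L$ with $\mathcal L(\cdot,x)\in\mathcal K_x$ for all $x$ satisfy*
$$0\le u\le1,\qquad \mathcal Lu=0\ \text{ on }\Gamma_R(\bar x),\qquad \operatorname{osc}_{\Gamma_\varepsilon(\bar x)}u\ge\tfrac12.$$

So the bounds of [GKS], and even those of Theorem 1, imply no modulus of continuity in general. This does not contradict the regularity theory for Neumann problems. A solution of $\mathcal Iu=f$ has one extension satisfying both Pucci inequalities, whereas $M^+u$ and $M^-u$ involve two different extensions. Theorem 3 determines the critical size of $\Lambda/\lambda-1$ up to an absolute factor; I do not determine its exact value.

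## 2. Standard tools

A *subsolution* satisfies $\mathcal P^+(D^2v)\ge0$, and a *supersolution* satisfies $\mathcal P^-(D^2v)\le0$. We use the comparison principle and the Harnack and weak Harnack inequalities [CC]. By comparison, $\phi\mapsto U^+_\phi$ is monotone and sublinear, and $U^-_\phi=-U^+_{-\phi}$. We also use the following results.

**(F1) Boundary Lipschitz estimate** [LZ]. Let $x\in\Gamma$. If $v\le1$ is a subsolution in $\Omega\cap B_r(x)$, continuous up to the boundary, and $v\le0$ on $\Gamma_r(x)$, then $v\le Cd/r$ in $\Omega\cap B_{r/2}(x)$.

**(F2) Hopf lemma** ([LZ] and Harnack chains). If $v\ge0$ solves either Pucci equation in $\Omega$, $y\in\Gamma$ and $R\le r_0$, then $v\ge c\,v(y+R\nu(y))\,d/R$ in $\Omega\cap\overline B_R(y)$. For $R=r_0$ this holds throughout $\Omega$.

**(F3) Boundary differentiability** [MW]. If $v\in C(\overline\Omega)$ is both a subsolution and a supersolution and $v|_\Gamma\in X$, then $\partial_\nu v$ exists at every point of $\Gamma$.

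**(F4) Evans–Krylov theory** [CC, K]. Solutions of $\mathcal P^\pm(D^2v)=\text{const}$ are $C^2$ in $\Omega$. They are in $C^2(\overline\Omega)$ when $\Gamma$ and the boundary data are smooth.

Since $\Gamma$ is $C^{1,\mathrm{Dini}}$, there is a bounded nondecreasing $\omega$ with $\int_0^1\omega(s)\,ds/s<\infty$ such that
$$|d(z)-(z-y)\cdot\nu(y)|\le\omega(|z-y|)\,|z-y|\qquad(y\in\Gamma,\ z\in\overline\Omega).\tag{4}$$
We fix smooth cutoffs with $\mathbf 1_{B_{r/2}(y)}\le\zeta_{r,y}\le\mathbf 1_{B_r(y)}$.

In the half-space $H=\{t>0\}$, the local estimates (F1) and (F2) give
$$\Psi^+\asymp t|z|^{-\alpha-1},\qquad\Psi^-\asymp t|z|^{-\beta-1}.\tag{5}$$
To verify (2), take $h=t|z|^{-a-1}$, $e=z/|z|$ and $A=p\,e\otimes e+q(I-e\otimes e)$. Then
$$\operatorname{tr}(AD^2h)=(a+1)(pa-qn)h/|z|^2.$$
So $h$ is a subsolution for $a=n\lambda/\Lambda$ and a supersolution for $a=n\Lambda/\lambda$. Comparison with $\Psi^\pm$ in $H\setminus B_1$ gives (2). Bounds of this kind appear in [L].

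## 3. The extremal solutions in a Dini domain

The next estimate has known analogues for $p$-harmonic measure in half-spaces; see [LMTW]. Here we must keep the exact exponent on a curved boundary.

**Proposition 4.** *Let $y\in\Gamma$, and let $(u,a)$ be either $(U^+_{\zeta_{r,y}},\alpha)$ or $(U^-_{\zeta_{r,y}},\beta)$. Then*
$$u(z)\asymp\frac{r^a\,d(z)}{|z-y|^{a+1}}\qquad\text{for }z\in\Omega,\ |z-y|\ge2r.$$

*Proof.* Take $y=0$, $t=z\cdot\nu(0)$, $H=\{t>0\}$ and $G=\Omega\cap H$. Let $\Psi$ be the corresponding homogeneous solution. Put $R_j=2^{j+1}r$ and $m(R)=\sup_{\overline\Omega\setminus B_R}u$, with $m(R)=0$ if this set is empty. By (F1),
$$u(z)\le C\,m(|z|/2)\,d(z)/|z|\qquad(|z|\ge2r).\tag{6}$$

*Step 1: absorbing an error.* Let $q,E,E'\ge0$. Suppose that $v=\pm(u-q\Psi)$ satisfies $v\le E$ on $\overline G\setminus B_R$ and $v\le E'$ on $\partial G\setminus B_R$.

Extended by zero, $(v-E')_+$ is a subsolution in $H\setminus\overline B_R$. It is at most $E$ and vanishes on $\partial H$. By (F1) in $H$ and (5), it is at most $C_1ER^a\Psi$ on $\partial B_{2R}$. Set $q'=q\pm C_1ER^a$. If $q'\ge0$, comparison gives
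$$\pm(u-q'\Psi)\le E'\qquad\text{on }\overline G\setminus B_{2R}.\tag{7}$$

*Step 2: crude decay.* Extend $u$ by zero outside $\Omega$. For $r\le R\le r_0$, the function $m(R)-u$ is a nonnegative supersolution in $B_{3R}\setminus\overline B_R$. It equals $m(R)$ on $B_{R/2}(-2R\nu(0))$. The weak Harnack inequality and the maximum principle give $m(2R)\le(1-c)m(R)$. Since $\Omega$ is bounded, there is $\kappa\in(0,a]$ such that
$$m(S)\le C(R/S)^\kappa m(R)\qquad(r\le R\le S).\tag{8}$$
Set $\omega_j=\sup_{S\ge R_j}\omega(S)(R_j/S)^\kappa$. Then
$$\sum_{R_j\le\rho}\omega_j\le C\sum_{i\ge0}2^{-\kappa i}\int_0^{2^{i+2}\rho}\omega(s)\frac{ds}s.\tag{9}$$
The right side is finite, is independent of $r$, and tends to zero with $\rho$.

*Step 3: upper bound.* Put $E_0=1$ and $E_{j+1}=C\omega_jm(R_{j-1})$. By (4), (6) and (8), we have $u\le E_{j+1}$ at all points of $\overline\Omega\setminus B_{R_j}$ where $t\le0$. Also $u=0$ on $\Gamma\setminus B_{R_j}$. Starting from $q_0=0$, Step 1 gives
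$$u\le q_j\Psi+E_j\ \text{ on }\overline G\setminus B_{R_j},\qquad q_j=C_1\sum_{i<j}E_iR_i^a.$$
Thus $Q_j=R_j^am(R_j)$ satisfies $Q_{-1}\le r^a$ and
$$Q_j\le Cr^a+C\sum_{0\le i<j}\omega_iQ_{i-1}.$$
By (9) and the discrete Gronwall inequality, $Q_j\le Cr^a$. Now (6) gives the upper bound.

*Step 4: lower bound.* Let $r_1\le r_0$ be small. By comparison we may assume $2r\le r_1$. Applying (F1) to $1-u$, and then the Harnack inequality, gives $u(2r\nu(0))\ge c$. By (F2), $u\ge cd/r$ on $\Omega\cap\partial B_{R_0}$.

Take $q_0=c_1r^a$ with $c_1$ small, $E_{j+1}=Cq_0\omega_jR_j^{-a}$, and $E_0=E_1$. By (4) and (5),
$$q_0\Psi\le E_{j+1}\ \text{ on }\partial G\setminus B_{R_j},\qquad q_0\Psi-u\le E_0\ \text{ on }\overline G\cap\partial B_{R_0}.$$
By comparison, the second inequality extends to $\overline G\setminus B_{R_0}$.

Put $q_{j+1}=q_j-C_1E_jR_j^a$. For small $r_1$, (9) ensures that $q_j\ge q_0/2$ whenever $R_j\le r_1$. For these $j$, Step 1 gives $u\ge q_j\Psi-E_j$ on $\overline G\setminus B_{R_j}$. Hence $u(R_j\nu(0))\ge c(r/R_j)^a$, again for small $r_1$. The Harnack inequality and (F2) finish the proof. ∎

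## 4. Proofs of Theorems 1 and 2

**Representation.** Since $M^+(\cdot,x)$ is sublinear, the Hahn–Banach theorem gives
$$M^+(\phi,x)=\max_{L\in\mathcal K_x}L\phi.\tag{10}$$
By (1) and comparison, $\mathcal I\phi\le\mathcal I\psi+M^+(\phi-\psi)$, with equality for $\psi=\phi$. This proves the min-max formula.

Fix $L\in\mathcal K_x$. If $\phi\ge0$ vanishes near $x$, then $L\phi\ge M^-(\phi,x)\ge0$. Hence there is a Radon measure $\mu$ on $\Gamma\setminus\{x\}$ with $L\phi=\int\phi\,d\mu$ for all $\phi\in X$ vanishing near $x$. By (F1),
$$0\le U^+_{1-\zeta_{s,x}}(z)\le C|z-x|/s.\tag{11}$$
This gives the upper bound in (i).

Suppose that $\phi\in X$ and $|\phi(y)|\le\eta(|y-x|)|y-x|$, with $\eta$ a Dini modulus. By the bound just proved, $\phi$ is $\mu$-integrable. With $s_j=2^{-j}r$,
$$|\zeta_{r,x}\phi|\le\sum_{j<N}\eta(s_j)s_j(1-\zeta_{s_{j+1},x})+\eta(s_N)s_N.$$
Use subadditivity and (11), and let $N\to\infty$. This gives $|U^\pm_{\zeta_{r,x}\phi}(z)|\le C|z-x|\sum_{j\ge0}\eta(s_j)$. Thus $L(\zeta_{r,x}\phi)\to0$ as $r\to0$, and $L\phi=\int\phi\,d\mu$.

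For general $\phi\in X$, put $p(y)=\phi(x)+\nabla\phi(x)\cdot(y-x)$. By (4), the preceding argument applies to $\phi-p$, with $\eta$ a multiple of $s^\gamma+\omega(s)$. Also $Lp=0$, since $U_p^\pm=p$ and $\partial_\nu p(x)=0$. This proves (3).

**Proof of (i) and (ii).** Write $\zeta_r=\zeta_{r,y}$. For $r\le\ell/4$, Proposition 4 gives
$$M^+(\zeta_r,x)\asymp r^\alpha\ell^{-\alpha-1},\qquad M^-(\zeta_r,x)\asymp r^\beta\ell^{-\beta-1}.\tag{12}$$
For $r\le\ell/8$ we have $M^-(\zeta_r,x)\le\mu(\Gamma_r(y))\le M^+(\zeta_{2r},x)$, which gives (ii). For the remaining $r$, use monotonicity and the upper bound in (i). The lower bound in (i) follows by applying (ii) to $\Gamma_{r/2}(y)$ with $|x-y|=3r/2$.

**Proof of (iii).** If $R\ge\ell/8$, use (ii). Otherwise, let $\phi$ be either of
$$\zeta_r-c_2(r/R)^\beta\zeta_{2R},\qquad C_2(r/R)^\alpha\zeta_R-\zeta_{2r}.$$
We have $U^-_{\phi_1-\phi_2}\ge U^-_{\phi_1}-U^+_{\phi_2}$. So for small $c_2$ and large $C_2$, Proposition 4 gives $U^-_\phi\ge0$ on $\Omega\cap\partial B_{4R}(y)$. By the maximum principle, $U^-_\phi\ge0$ in $\Omega\setminus B_{4R}(y)$. Hence $\int\phi\,d\mu\ge M^-(\phi,x)\ge0$. The two choices of $\phi$ give the two inequalities in (iii).

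**Proof of (iv).** Let $p(z)=e\cdot(z-x)$ with $|e|=1$. The functions $U^\pm_{\zeta_{r,x}p}-p$ vanish on $\Gamma_{r/2}(x)$ and are bounded by $2r$ in $B_r(x)$. By (F1), $|L(\zeta_{r,x}p)|\le C$. Since $|Lp|\le1$, we get $|\int(1-\zeta_{r,x})p\,d\mu|\le C$. By (i), replacing $1-\zeta_{r,x}$ with $\mathbf 1_{\Gamma\setminus B_r(x)}$ changes the integral by at most $C$. This proves Theorem 1. ∎

**Proof of Theorem 2.** Since $\inf_i\sup_jf^{ij}=\mathcal I(0,x)=0$, we have $M^+(\phi,x)\le\sup_{i,j}\int\phi\,d\mu^{ij}$. Take $\phi=\zeta_r$ and $\phi=-\zeta_{2r}$, and use (12). ∎

## 5. Proof of Theorem 3(a)

We must pass from information on a set of positive surface measure to information in the interior. For this we prove a gradient estimate for supersolutions under a Cordes-type condition. The proof uses an obstacle problem in place of a Calderón–Zygmund decomposition. Ouyang, Spector and Stockdale [OSS] used this device to obtain dimension-free bounds for Riesz transforms.

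Matrices carry the Hilbert–Schmidt norm.

**Lemma 5.** *Let $V$ be Lipschitz on $\mathbb T=\mathbb R^{n+1}/\mathbb Z^{n+1}$ and $C^2$ outside a closed null set, with $0\le V\le1$. Suppose that the distribution $\Delta V$ is bounded above, and that*
$$\Delta V\le\tfrac16|D^2V|+C_1\quad\text{a.e.}$$
*Then $\int_E|DV|\le\varpi(|E|)$ for all measurable $E$, where $\varpi$ depends only on $C_1$ and $\varpi(0+)=0$.*

*Proof.* For $a\ge1$, let $w_a$ be the largest function with $w_a\le V$ and $\Delta w_a\ge-a$. By the classical theory of the obstacle problem [KS], $w_a\in W^{2,p}$ for all $p<\infty$, and $\Delta w_a=-a$ on $O_a=\{w_a<V\}$. Clearly $0\le w_a\le w_{2a}\le1$. Almost everywhere outside $O_a$, the first and second derivatives of $w_a$ agree with those of $V$.

Put $J(a)=\int(\Delta w_a)_+=\int(\Delta w_a)_-$. Then
$$a|O_a|\le J(a)\le a,\qquad\|(\Delta w_a)_-\|_2^2\le aJ(a).$$
We have $(\Delta w_a)_+\le\frac16|D^2w_a|+C_1$ a.e., and $\|D^2w_a\|_2=\|\Delta w_a\|_2$. Therefore
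$$\|(\Delta w_a)_+\|_2\le\tfrac15\sqrt{aJ(a)}+\tfrac65C_1.$$
The Laplacians of $w_a$ and $w_{2a}$ agree a.e. outside $O_a$. So by the Cauchy–Schwarz inequality,
$$\begin{aligned}J(2a)-J(a)=\int_{O_a}(\Delta w_{2a})_+&\le\tfrac{\sqrt2}5\sqrt{J(a)J(2a)}+\tfrac65C_1\\&\le\tfrac17\big(J(a)+J(2a)\big)+\tfrac65C_1.\end{aligned}$$
Thus $J(2a)\le\frac43J(a)+\frac75C_1$. It follows that $J(2^j)\le C(4/3)^j$ and $|O_{2^j}|\le C(2/3)^j$. Moreover,
$$\int_{\mathbb T\setminus O_a}|DV|^2\le\int|Dw_a|^2=-\int w_a\Delta w_a\le J(a).$$
Split $E$ along the sets $\mathbb T\setminus O_1$ and $O_{2^j}\setminus O_{2^{j+1}}$. This gives
$$\int_E|DV|\le C\sum_{j\ge0}\min\{|E|,(2/3)^j\}^{1/2}(4/3)^{j/2}.$$
The terms are at most $(8/9)^{j/2}$, so the sum tends to zero with $|E|$. ∎

In the rest of this section, surface balls are centered at $\bar x$. We use normal coordinates $(s,t)$ near $\bar x$. Here $t=d(z)$, and $s\in\mathbb R^n$ is the projection of the nearest boundary point onto the tangent plane at $\bar x$. The differential of this chart at $\bar x$ is orthogonal, and $\partial_\nu=\partial_t$ on $\Gamma$.

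**Lemma 6.** *Under the hypothesis of Theorem 3(a), there are $\varepsilon_0,r_0>0$ with the following property. Let $r\le r_0$ and $0\le u\in C^\infty(\Gamma)$. Suppose that $M^-u\le\varepsilon_0/r$ on $\Gamma_{8r}$, and that $u\ge1$ on at least half of $\Gamma_r$ in surface measure. Then $u\ge\varepsilon_0$ on $\Gamma_r$.*

*Proof.* Let $U$ be $U^-_u$, written in normal coordinates scaled by $r$, on the half-ball $B_6^+$. It is $C^2$ up to the boundary. Our hypothesis gives
$$\sqrt{n+1}\,\frac{\Lambda-\lambda}{\Lambda+\lambda}<\frac16.$$
Hence, for small $r_0$, at each point there is a symmetric matrix $A$ with $|A-I|\le\frac16$ and $\operatorname{tr}(AD^2U)\le Cr|DU|$.

Put $W=U+2\varepsilon_0(6-t)$ and $Z(s,t)=1-e^{-W(s,|t|)}$. Then $0\le Z\le1$, and for $t\ne0$, with $A$ reflected,
$$\operatorname{tr}(AD^2Z)\le e^{-W}\big(Cr(|DW|+1)-\tfrac56|DW|^2\big)\le Cr-\tfrac12|DZ|^2.\tag{13}$$
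All constants are independent of $\varepsilon_0\le1$. Since $W_t(s,0)<0$, no smooth function touches $Z$ from below on $\{t=0\}$, and the singular part of $\Delta Z$ is negative.

Let $\zeta$ be a cutoff equal to $1$ on $B_2$ and supported in $B_3$. By (13), $V=\zeta^2Z$ satisfies
$$\operatorname{tr}(AD^2V)\le-\tfrac12\zeta^2|DZ|^2+C\zeta|DZ|+C\le C.$$
After a fixed rescaling, Lemma 5 applies to $V$. So the integral of $|DZ|$ over $\{|s|<1,\ 0<t<\eta\}$ tends to zero with $\eta$, uniformly in $u$.

By hypothesis, $\int_{|s|<1}Z(s,0)\,ds\ge c$. Integrating in $t$, we obtain $\int_{B_2}Z\ge c'$. The weak Harnack inequality applies to $Z$ by (13) and gives $Z\ge c''-Cr$ on $B_2$. Since $Z\le U+12\varepsilon_0$ for $t\ge0$, the lemma follows for small $r_0$ and $\varepsilon_0$. ∎

*Proof of Theorem 3(a).* By (3), (10) and Theorem 1(i), the operators $M^\pm$ are continuous from $C^{1,\gamma/2}$ to $L^\infty$. By mollification we may assume that $u$ is smooth.

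Let $\theta\le1/2$ be small. Put $o(s)=\operatorname{osc}_{\Gamma_s}u$ and $N=\sup_{s>0}s^{-\theta}o(s)<\infty$. Assume $N>0$, and choose $r$ with $o(r)\ge(1-\theta)Nr^\theta$. If $8r\ge R$ or $o(r)\le4rf_0/\varepsilon_0$, then $N\le CR^{-\theta}(\|u\|_\infty+Rf_0)$, as required. We show that one of these alternatives must hold.

Suppose neither holds. Normalize $u$ or $-u$ to a function $v$ with infimum $0$ and supremum $2$ on $\Gamma_r$, such that $v\ge1$ on at least half of $\Gamma_r$. Then $M^-v\le\varepsilon_0/(2r)$ on $\Gamma_{8r}$, and
$$v(y)\ge2-\tfrac2{1-\theta}\max\{1,|y-\bar x|/r\}^\theta\qquad\text{on }\Gamma.$$
Fix a smooth $q$ with $q=20$ on $B_{16}$ and $\max\{20,|z|\}\le q\le2\max\{20,|z|\}$. Put
$$\psi(y)=\tfrac2{1-\theta}\,q((y-\bar x)/r)^\theta-2.$$
Then $v+\psi\ge0$. On $\Gamma_{16r}$, $\psi$ equals a constant $\psi_0\in[0,C\theta]$. Everywhere, $0\le\psi-\psi_0\le C\theta(|y-\bar x|/r)^{1/2}$. By (10) and Theorem 1(i), $M^+\psi\le C\theta/r$ on $\Gamma_{8r}$.

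For small $\theta$, Lemma 6 applies to $v+\psi$. It gives $v\ge\varepsilon_0-C\theta>0$ on $\Gamma_r$, a contradiction. ∎

## 6. Proof of Theorem 3(b)

We construct two nonnegative supersolutions whose normal derivatives are bounded above. Each is small at some boundary point, but at every boundary point at least one is large. The construction uses lacunary products, in the spirit of the singular elliptic measures of Modica and Mortola [MM].

Let $\mathcal P_K^\pm$ be the Pucci operators with constants $1$ and $K$, and let $e=(\pi,\dots,\pi)\in\mathbb R^k$. Call $(k,K)$ *admissible* if there are $T\ge\max\{K,512\}$ and a smooth function $\Phi$ on $\mathbb R^k$, $2\pi$-periodic in each variable, such that:

**(H1)** $\Phi(e)\le0$, and $\max\{\Phi(s),\Phi(s+e)\}\ge41\log T$ for all $s$.

**(H2)** $|D\Phi|^2\le T$ and $\mathcal P_K^+(D^2\Phi)\le T-\Phi$.

**(H3)** Whenever $\Phi(s)\ge0$, $|\xi|\le2$ and $p=(D\Phi(s),\xi)$,
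$$\mathcal P_K^-\Big(\operatorname{diag}\big(D^2\Phi(s),-(1+\Phi(s))^{-3}\big)+p\otimes p\Big)\le-2.$$

**Lemma 7.** *There is an absolute constant $C_0$ such that, for every $n\ge1$, some pair $(k,K)$ with $k\le n$ and $K\le1+C_0/\sqrt n$ is admissible.*

*Proof.* Let $m$ be a large absolute constant. In this proof, $C$ is absolute and independent of $m$.

*Large $n$.* Take $k=n$, $T=m^2$, $\delta=\sqrt{m/n}$ and $K=(1+5\delta)/(1-5\delta)$. Assume $n\ge n_0(m)$, so that $\delta$ is small and $K\le1+11\delta$. Put
$$\varphi(s)=\delta\cos s+\delta^2\big(\tfrac32-\cos2s\big),\qquad a(s)=1+5\delta\cos s,\qquad\Phi(s)=\sum_{i=1}^n\varphi(s_i).$$
Direct computation gives $\varphi(\pi)<0$, $\varphi(s)+\varphi(s+\pi)\ge\delta^2$, and
$$a(\varphi''+\varphi'^2)+\varphi=-\tfrac12\delta^2+O(\delta^3)\le-\tfrac14\delta^2.\tag{14}$$
So $\Phi(s)+\Phi(s+e)\ge m$, and (H1) holds for large $m$.

Next, $\varphi''+\varphi$, $\varphi'^2$ and $(K-1)|\varphi''|$ are all $O(\delta^2)$. Hence $|D\Phi|^2\le Cm$ and $\mathcal P_K^+(D^2\Phi)\le Cm-\Phi$, which gives (H2).

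Finally, let $A=\operatorname{diag}(a(s_1),\dots,a(s_n),1)$. By (14), the trace of $A$ times the matrix in (H3) is at most $-\Phi-m/4+4\le-2$. Since $I\le A/(1-5\delta)\le KI$, (H3) follows.

*The case $n<n_0$.* It suffices to find one admissible pair with $k=1$. Fix a smooth $2\pi$-periodic $\varphi$ with $\varphi(s)=4-s^2$ for $|s|\le2$ and $\varphi<0$ for $2<|s|\le\pi$. Take $\Phi=m\varphi$, $K=m^6$ and $T=m^8$.

Since $\varphi\ge1$ on $[-\pi/2,\pi/2]$, (H1) holds for large $m$. So does (H2). The matrix in (H3) is at most $-(5m)^{-3}I+p\otimes p$, with $|p|^2\le20m^2$. Its image under $\mathcal P_K^-$ is at most $20m^2-m^3/125\le-2$. ∎

**Lemma 8.** *Let $(k,K)$ be admissible. There are $b,\kappa>0$ such that, for every $N$, some smooth $w\ge0$ on $\mathbb R^k\times[0,\infty)$ satisfies*
$$\mathcal P_K^-(D^2w)\le-\kappa(|Dw|+|D^2w|),$$
$$w_t(s,0)=2b^2,\qquad w(e,0)\le3,\qquad w(s,0)\,w(s+e,0)\ge\kappa2^N\quad\text{for all }s.$$

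*Proof.* Fix an odd integer $b\in[T^5,2T^5]$, and put $\tau=1/(6T^2)$. Define
$$\rho(t)=\sqrt{\tau^2+t^2}+\sqrt{1+t^2},\quad h=\exp(-\rho),\quad g=1+\exp\Phi,\quad G(s,t)=g(s)h(t).$$
For $t\ge0$ we have $0\le\rho'\le2$ and $\rho''\ge(1+t)^{-3}$. On $[0,\tau]$ we have $\rho''\ge2T^2$. Also
$$h(t)\le\min\{1,\exp(2-t)\}\,h(t/b).\tag{15}$$

*Step 1: one scale.* We claim that
$$\begin{aligned}\mathcal P_K^-(D^2G)+2G&\le b\,h(t/b)&&\text{if }\tau<t\le b\tau,\\ \mathcal P_K^+(D^2G)+2G&\le b\,h(t/b)&&\text{otherwise.}\end{aligned}\tag{16}$$
Write $G=h+E$ with $E=h\exp\Phi$. Since $h''\le4h$, the term $h$ contributes at most $5Th(t/b)$. Next, $D^2E=EQ$, where
$$Q=\operatorname{diag}(D^2\Phi,-\rho'')+p\otimes p,\qquad p=(D\Phi,-\rho').$$
By (H2), $\mathcal P_K^+(Q)+2\le2T^2-\Phi-\rho''$. Let $\Xi=E\,(\mathcal P_K^\pm(Q)+2)$, with the sign as in (16). We use (15) and distinguish four cases.

- If $t\le\tau$, then $\Xi\le-\Phi\exp(\Phi)h\le h(t/b)$.
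- If $t>b\tau$, then $t\ge2T^2$, so $\Xi\le\exp(2T^2)h\le8h(t/b)$.
- If $\tau<t\le b\tau$ and $t\le\Phi(s)$, then $\Xi\le0$ by (H3).
- If $\tau<t\le b\tau$ and $t>\Phi(s)$, then $\Xi\le(2T^2\exp t+1)h\le24T^2h(t/b)$.

This proves (16).

*Step 2: summing the scales.* Put
$$F_j(s)=\prod_{0\le i<j}g(b^is),\qquad Y_j=b^{-2j}F_{j+1}(s)\,h(b^jt)\quad(j\ge-1),$$
$$w=2b^3\big(1-\exp(-t/b)\big)+\sum_{j=0}^Nb^{-2j}Y_j.$$
Let $I\le A\le KI$. By (H2), $\operatorname{tr}(AD^2g)\le2T^2g$, $|D\log g|\le\sqrt T$ and $|D\log G|\le2\sqrt T$. It follows that
$$|D\log F_j|\le2\sqrt T\,b^{j-1},\qquad\operatorname{tr}(AD^2F_j)\le8T^2b^{2j-2}F_j.$$
For $j\ge0$ we have $b^{-2j}Y_j=b^{-4j}F_j(s)G(b^js,b^jt)$. Since $16T^2\le b$, the product rule gives
$$\operatorname{tr}\big(AD^2(b^{-2j}Y_j)\big)\le b^{-2j}F_j(s)\,\big[\operatorname{tr}(AD^2G)+G\big](b^js,b^jt).\tag{17}$$

Fix $(s,t)$. At most one $j$ satisfies $\tau<b^jt\le b\tau$. Choose $A$ attaining $\mathcal P_K^-(D^2G(b^js,b^jt))$ for that $j$, or take $A=I$ if there is none. By (16), for this single matrix $A$ and for every $j$, the right side of (17) is at most $Y_{j-1}/b-Y_j$. Since $Y_{-1}/b\le b\exp(-t/b)$, summation gives
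$$\mathcal P_K^-(D^2w)\le-b\exp(-t/b)-\tfrac12\sum_{j=0}^NY_j.$$
The first and second derivatives of $\log g$ and $\log h$ are bounded. Therefore $|Dw|+|D^2w|\le C\big(\exp(-t/b)+\sum_{j=0}^NY_j\big)$, with $C$ independent of $N$. This proves the differential inequality.

*Step 3: boundary values.* Since $h'(0)=0$, we have $w_t(s,0)=2b^2$. Since $b$ is odd, $b^ie\equiv e$ modulo the periods. So $w(e,0)\le\sum_j b^{-4j}2^{j+1}\le3$. Finally, (H1) gives $g(s)g(s+e)\ge T^{41}\ge2b^8$. Keeping only the term $j=N$, we get $w(s,0)w(s+e,0)\ge h(0)^22^N$. ∎

*Proof of Theorem 3(b).* Take $(k,K)$ from Lemma 7, so that $K\le\Lambda/\lambda$. Balls and cutoffs are centered at $\bar x$.

*Step 1: barriers on $\Gamma$.* Let $\Theta=(s_1,\dots,s_k,t)$ consist of $k+1$ of the normal coordinates. The rows of $D\Theta(\bar x)$ are orthonormal. For small $\ell>0$ and $i=0,1$, put
$$W_i(z)=\ell\,w\big(\Theta(z)/\ell+(ie,0)\big).$$
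In $\Omega\cap B_{4r_1}$,
$$\ell\,\mathcal P^-(D^2W_i)\le\lambda\mathcal P_K^-(D^2w)+Cr_1|D^2w|+C\ell|Dw|.$$
Fix $r_1$ small. Then $W_i$ is a supersolution for all small $\ell$ and all $N$.

Choose $N=N(\ell)$ so large that $\max\{W_0,W_1\}\ge2$ on $\Gamma_{4r_1}$. We have $\partial_\nu W_i\le2b^2$. There are points $x_i\in\Gamma$ with $|x_i-\bar x|\le C\ell$ and $W_i(x_i)\le3\ell$. Compose $W_i$ with a smooth, concave, nondecreasing function that is the identity on $[0,2]$ and is at most $3$. This preserves all these properties, so we may assume $0\le W_i\le3$.

Put $\phi_i=\zeta_{4r_1}W_i+3(1-\zeta_{4r_1})$ on $\Gamma$. The subsolution $U^-_{\phi_i}-W_i$ is at most $3$ and vanishes on $\Gamma_{2r_1}$. By (F1), $M^-\phi_i\le C$ on $\Gamma_{r_1}$, uniformly in $\ell$. By (10) and Theorem 1(i), $M^+\zeta_{4R}\le-c/R$ on $\overline{\Gamma_R}$ for small $R$.

We can therefore fix $R$, independently of $\ell$, so that for all small $\ell$ the smooth positive functions $\psi_i=\phi_i+\frac1{16}(1+\zeta_{4R})$ satisfy
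$$M^-\psi_i\le-2\ \text{ on }\overline{\Gamma_R},\qquad\max\{\psi_0,\psi_1\}\ge2\ \text{ on }\Gamma,\qquad\psi_i(x_i)\le\tfrac14.\tag{18}$$

*Step 2: the linear operator.* Let $\eta>0$. By (F4) and a partition of unity, there are $A_i\in C^\infty(\overline\Omega)$ with $\lambda I\le A_i\le\Lambda I$ and $\operatorname{tr}(A_iD^2U^-_{\psi_i})\le\eta$. Let $\mathcal N_i$ be the Dirichlet-to-Neumann map of $\operatorname{tr}(A_iD^2\,\cdot\,)$.

Let $v_0$ solve $\mathcal P^+(D^2v_0)=-1$ with zero boundary values. The $A_i$-harmonic extension of $\psi_i$ is at most $U^-_{\psi_i}+\eta v_0$. So for small $\eta$, (18) gives $\mathcal N_i\psi_i\le-1$ on $\overline{\Gamma_R}$.

Choose a smooth $\vartheta:\Gamma\to[0,1]$ equal to $0$ on $\{\psi_0\le1\}$ and to $1$ on $\{\psi_1\le1\}$. These compact sets are disjoint by (18). Put
$$\mathcal L=(1-\vartheta)\mathcal N_0+\vartheta\mathcal N_1.$$
Since $\mathcal K_x$ is convex, $\mathcal L(\cdot,x)\in\mathcal K_x$.

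*Step 3: the solution.* Since $\psi_i>0$, there is a smooth $\chi\ge0$, vanishing on $\Gamma_R$ but not identically zero, such that $\mathcal N_i\psi_i<\chi\psi_i$ on all of $\Gamma$ for $i=0,1$. We solve
$$\mathcal Lu=\chi(u-\vartheta)\quad\text{on }\Gamma.\tag{19}$$
Each $\mathcal N_i$ is a classical pseudodifferential operator of order one, whose principal symbol has real part at most $-c|\xi|$. The same is then true of $\mathcal L$. By Gårding's inequality and elliptic regularity, the Fredholm alternative applies to $\mathcal L-\chi$ on $C^\infty(\Gamma)$; see [T, Chapter 7].

By Hopf's lemma, $\mathcal Lv<0$ at every maximum point of a nonconstant smooth $v$. It follows that $\mathcal L-\chi$ is injective, so (19) has a smooth solution. The same maximum principle gives $0\le u\le1$. Clearly $\mathcal Lu=0$ on $\Gamma_R$.

Suppose that $u-\psi_0$ has a positive maximum. At that point $\psi_0<1$, so $\vartheta=0$ and
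$$0\ge\mathcal N_0(u-\psi_0)=\chi u-\mathcal N_0\psi_0>\chi(u-\psi_0)\ge0.$$
This is impossible, so $u\le\psi_0$. In the same way, $1-u\le\psi_1$. Hence $u(x_0)\le\frac14$ and $u(x_1)\ge\frac34$. For small $\ell$, both points lie in $\Gamma_\varepsilon$. ∎
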